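\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Specializations of Appell's functions that satisfy second order equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\app}[4]{F_{#1}\!\left(\left.\genfrac{}{}{0pt}{}{#2}{#3}\right|#4\right)}
\newcommand{\hpg}[5]{{}_{#1}\mathrm{F}_{#2}\!\left(\left.\genfrac{}{}{0pt}{}{#3}{#4}\right|#5\right)}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\CC}{\mathbf C}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\maketitle

\begin{abstract}
Vid\=unas classified the curves on which all four solutions of Appell's system
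$F_2$, $F_3$ or $F_4$ satisfy a common ordinary differential equation of order 2.
We require only that one solution has order 2. For irreducible systems we list all
algebraic curves on which this happens, for all parameters except finitely many
rational classes modulo the integers. Such exceptions do occur. The list contains a
new one-parameter family, which gives an expression of an $F_3$ function as a sum
of two Gauss functions.
\end{abstract}

\section{Introduction}

The three Appell series
\begin{align*}
\app2{a;b_1,b_2}{c_1,c_2}{x,y}&=\sum_{n,m\ge0}
 \frac{(a)_{n+m}(b_1)_n(b_2)_m}{(c_1)_n(c_2)_m\,n!\,m!}\,x^ny^m,\\
\app3{a_1,a_2;b_1,b_2}{c}{x,y}&=\sum_{n,m\ge0}
 \frac{(a_1)_n(a_2)_m(b_1)_n(b_2)_m}{(c)_{n+m}\,n!\,m!}\,x^ny^m,\\
\app4{a;b}{c_1,c_2}{x,y}&=\sum_{n,m\ge0}
 \frac{(a)_{n+m}(b)_{n+m}}{(c_1)_n(c_2)_m\,n!\,m!}\,x^ny^m
\end{align*}
satisfy differential systems of rank 4. The $F_3$ system is the $F_2$ system in the
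variables $1/x$, $1/y$ (see \eqref{eq:f2f3} in the Appendix), so we speak of $F_2$
and $F_4$ only. We write $p$ for the vector of parameters and $V_p$ for the
connection of rank 4. We always assume that $p$ is \emph{non-resonant}, that is,
none of the following numbers is an integer:
\begin{equation}\label{eq:walls}
\begin{array}{ll}
F_2:& a,\ \ a-c_i,\ \ a-c_1-c_2,\ \ b_i,\ \ b_i-c_i;\\
F_4:& a,\ \ a-c_i,\ \ a-c_1-c_2,\ \ b,\ \ b-c_i,\ \ b-c_1-c_2.
\end{array}
\end{equation}
This is the condition for $V_p$ to be irreducible. The \emph{class} of $p$ is $p$
modulo integer vectors, and $\equiv$ between parameters means congruence modulo $\ZZ$.

This paper is concerned with the following question from \cite{Vid}.
\begin{quote}
On which algebraic curves does a solution of Appell's system satisfy an ordinary
differential equation of order 2?
\end{quote}
Vid\=unas answered it when the ordinary equation \emph{follows fully} from the
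system. Outside the singular locus, this means that all four solutions satisfy the
same equation. He set aside the drops of order that come from factorization of
differential operators. The next definition includes them.

\begin{definition}\rm
A \emph{curve} is an irreducible algebraic curve in the $(x,y)$-plane that is not
contained in the singular locus. A curve $C$ is \emph{split} for $p$ if the
pull-back of $V_p$ to some finite cover of $C$ has a subquotient of rank 2.
\end{definition}

If one solution, restricted to $C$, has a minimal equation of order 2 over the
algebraic functions, then $C$ is split. Our main result is the following.

\begin{theorem}\label{th:main}
There is a finite set of classes of rational parameters such that, for every
non-resonant complex $p$ outside these classes, the split curves are exactly the
following. For the $F_2$ system:
\begin{enumerate}
\item[\rm(i)] the line $x+y=2$, if $c_1\equiv2b_1$ and $c_2\equiv2b_2$;
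\item[\rm(ii)] the curves $x=1-t^2$, $y=1-(t+k)^2/(k^2-1)$ with $k$ constant,
 if $c_1\equiv2b_1$, $c_2\equiv2b_2$ and $a\equiv b_1+b_2+\hf$;
\item[\rm(iii)] the parabola $4x=(2-y)^2$, if for some $\beta$
 \[ (a;b_1,b_2;c_1,c_2)\equiv(\beta;\ \beta+\hf,\,-2\beta;\ \hf,\,2\beta+\hf), \]
 and the images of this case under the symmetries of the system.
\end{enumerate}
For the $F_4$ system:
\begin{enumerate}
\item[\rm(iv)] the lines $x=kt$, $y=(1-k)(1-t)$ with $k$ constant,
 if $c_1+c_2\equiv a+b$;
\item[\rm(v)] all curves, if two of $c_1$, $c_2$, $a-b$ are $\equiv\hf$.
\end{enumerate}
In particular, the list is complete whenever one parameter is not rational.
\end{theorem}

We call the pairs $(p,C)$ in (i), (ii), (iv) \emph{classical}. Theorems 2.3 and 4.1
of \cite{Vid} show that a pair is classical if a second order equation follows
fully. We use this result throughout. Theorem \ref{th:main} adds the following.
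\begin{itemize}
\item It removes the hypothesis that the equation follows fully.
\item The answer changes when the hypothesis is removed. Case (v) is elementary,
but case (iii) seems to be new. It gives the identity, valid near $t=0$,
\begin{multline}\label{eq:new}
\app3{-\frac b2,\,2b-\frac12;\ \frac{1-b}2,\,b}{b+\frac12}
 {\frac{4t^4}{(1-2t^2)^2},\,t^2}\\
=\frac{(1-2t^2)^{-b}}2\sum_{\tau=\pm t}(1-2\tau)\,
 \hpg21{b,\,\frac12}{2b}{4\tau(1-\tau)}.
\end{multline}
\item The finite set cannot be omitted. Every curve is split for the $F_2$ systems
with finite monodromy \cite{Kato}. There are also exceptions with infinite
monodromy: case (iii) with $\beta=\frac14$ and formula \eqref{eq:f2f4} give an
unlisted split curve for $F_4(\frac18;\frac58;\frac54,1)$.
\end{itemize}
Our proof does not determine the finite set. We do not treat reducible systems,
the function $F_1$, or solutions of order 1 or 3.

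Case (iv) is Bailey's separation of variables \cite{Bailey}. Its $F_2$ counterpart
(ii) was studied further in \cite{CDM,AL}. Specializations to the singular locus are
treated in \cite{Vid,Vid2}, and algorithms for computing a given restriction in
\cite{NT}. We know of no earlier classification without the hypothesis of \cite{Vid}.

The proof compares a splitting with the Hodge filtrations of the Galois conjugates
of $V_p$. Galois conjugates are used in a similar way in the study of algebraic
hypergeometric functions \cite{BH,Beu,Bod}. For most parameters the comparison
reduces the problem to \cite{Vid} (Section \ref{sec:hodge}). The remaining
one-parameter families are treated in Sections \ref{sec:f2} and \ref{sec:f4}, and
\eqref{eq:new} is proved in Section \ref{sec:f3}. Section \ref{sec:proof} passes
from families to individual parameters; for irrational parameters it follows an
idea of Simpson \cite{Sim}. The results that we quote are listed in the Appendix as
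(A1)--(A7).

\section{Hodge filtration and pencils}\label{sec:hodge}

We use the coordinates
\[
\begin{array}{ll}
F_2:&\mu_i=c_i-1,\quad k_i=2b_i-c_i,\quad \alpha=2a-c_1-c_2+1;\\
F_4:&\mu_1=c_1-1,\quad\mu_2=c_2-1,\quad\mu_3=a-b,\quad\lambda=a+b-c_1-c_2+2.
\end{array}
\]
For $F_2$, the integer shifts of $p$ become the integer vectors for which
$k_i-\mu_i$ and $\alpha-\mu_1-\mu_2$ are even. For $F_4$, they become the integer
vectors with even sum. Changing the sign of any $\mu_i$ is a symmetry.

Each point in the class of $p$ gives a contiguous function, which is a section of
$V_p$. For real $p$, consider the points of the class that lie in the cone
\begin{equation}\label{eq:cone}
\begin{array}{lll}
F_2:&1+\alpha>|\mu_1|+|\mu_2|,\ \ 1+k_i>|\mu_i|,&\deg=\hf(\alpha+k_1+k_2+3);\\
F_4:&\lambda>|\mu_1|+|\mu_2|+|\mu_3|,&\deg=\lambda.
\end{array}
\end{equation}
Those of least degree give the \emph{lowest functions}. Let $h(p)$ be their number
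and $E$ their span. The hyperplanes on which a number in \eqref{eq:walls} is an
integer are the \emph{walls}. They cut the real parameter space into
\emph{chambers}, and $h$ is constant on each chamber.

For rational $p$, the \emph{conjugates} of $p$ are the vectors $kp$ with $k$ odd and
prime to the denominators. Conjugation preserves split curves, and it preserves each
of the conditions (i)--(v). By (A2), $V_p$ is a polarized variation of Hodge
structure, and $E$ is the smallest non-zero step of its Hodge filtration.

We freely replace a curve by a smooth finite cover. A prime denotes differentiation
along the curve. Let $h=2$, and let $f=(f_1,f_2)^T$ be a basis of $E$. We call $C$
\emph{transversal} if $f_1,f_2,f_1',f_2'$ are independent along it. The restricted
system can then be written uniquely as
\begin{equation}\label{eq:wil}
(\partial-\Gamma)^2f=Sf
\end{equation}
with $2\times2$ matrices $\Gamma$ and $S$. This is Wilczynski's form of the
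equations of a ruled surface \cite{Wil}; see \cite{RS} for line congruences attached
to $F_2$ and $F_4$. The flat endomorphisms that preserve $E$ are the matrices $J$ with
\begin{equation}\label{eq:J}
J'=[\Gamma,J],\qquad[S,J]=0.
\end{equation}
We write $\Gamma^0$ and $S^0$ for the traceless parts.

\begin{lemma}\label{lem:hodge}
Let $p$ be rational, and let $C$ be split.
\begin{enumerate}
\item[\rm(a)] If $h$ is odd at some conjugate of $p$, then $(p,C)$ is classical.
\item[\rm(b)] If $h(p)=2$ and $C$ is transversal, then $V_p|_C=W_1\oplus W_2$, where
each $W_i$ has rank $2$ and stays irreducible on all covers. Every flat endomorphism
preserves $E$.
\end{enumerate}
\end{lemma}
\proof
By (A3), $V_p|_C$ is a sum of irreducible variations of Hodge structure. They have
rank at most 2, because $C$ is split.

(a) Passing from $p$ to $-p$ reverses the Hodge numbers, so we may assume $h(p)=1$.
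The line $E$ then lies in one summand. So the lowest function satisfies a second
order equation that follows fully.

(b) The map $E\to V_p/E$ given by differentiation is bijective. Hence there are two
summands, and each has Hodge numbers $(1,1)$ at the same two levels. This holds on
every cover. By (A3), a flat isomorphism between the summands preserves the Hodge
filtration.
\qed

A \emph{pencil} is a line $p(s)=p_0+s\dot p$ that is not contained in a wall, with
$p_0$ rational and $\dot p\ne0$ integral. Dots denote derivatives in $s$. A pencil
is \emph{even} if $h$ is even on all chambers met by it or by its conjugates. A
curve is \emph{split on the pencil} if it is split for all non-resonant $p(s)$, with
one cover serving for all $s$. Lemma \ref{lem:hodge}(a) settles the pencils that
are not even.

\section{Specializations of Appell's $F_2$ function}\label{sec:f2}

We first compute $h$. Suppose that a point of the class lies in the octahedron
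\begin{equation}\label{eq:oct}
|\alpha|+|\mu_1|+|\mu_2|<1.
\end{equation}
At this point, call the index $i$ \emph{outer} if $|k_i-k|<|\mu_i|$ for an odd
integer $k$. Otherwise $|k_i-k|<1-|\mu_i|$ for an even $k$, and we call $i$
\emph{inner}.

\begin{lemma}\label{lem:chambers}
If the class meets \eqref{eq:oct} and has $j$ outer indices, then $h=2^j$. If it
does not meet \eqref{eq:oct}, then $h$ is odd.
\end{lemma}
\proof
We may assume $\mu_i\notin\ZZ$. If $|\mu_i|>1$, moving $\mu_i$ by 1 towards zero
lowers the degree. So only the four vertices $(\mu_1,\mu_2)$ of a unit square can
give lowest functions. At each vertex we minimize $\alpha$, $k_1$, $k_2$ separately.
Up to a constant, the values of $k_1+k_2$ around the square are $0,1,2,1$.

The values of $\alpha$ at adjacent vertices differ by $\pm1$. If they alternate,
then $h$ is 1 or 3. Otherwise some vertex has value $\alpha$ and the opposite one
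has value $\alpha+2$, which is condition \eqref{eq:oct}. From that vertex, a step in
the direction $i$ raises the degree by 1 if $i$ is inner, and preserves it if $i$ is
outer.
\qed

The translates of \eqref{eq:oct} touch only along edges. So an even pencil can leave
\eqref{eq:oct} only at a point where $\alpha\mu_1\mu_2=0$. Translations and
symmetries move every chamber with $h=2$ to the \emph{standard chamber}
\[
|\alpha|+\mu_1+|\mu_2|<1,\qquad|k_1-1|<\mu_1,\qquad|k_2|+|\mu_2|<1.
\]
Put
\[
A=\frac\alpha2,\quad B=\frac{k_1-1}2,\quad K=-\frac{k_2}2,\quad
r_1=\frac{\mu_1}2+B,\quad r_2=\frac{\mu_1}2-B.
\]
In the standard chamber, $|A|,|B|,|K|<\hf$ and $r_1,r_2>0$. In the variables
\[
u=\frac{2(1-x)}y-1,\qquad v=\frac2y-1,
\]
the finite singular locus is $(u^2-1)(v^2-1)(u-v)=0$. Euler's integral gives
\begin{equation}\label{eq:euler}
\binom{f_1}{f_2}=(u-v)^{\mu_1/2}\iint\binom{t_1}{1-t_1}
\frac{t_1^{r_1-1}(1-t_1)^{r_2-1}\,t_2^{b_2-1}(1-t_2)^{c_2-b_2-1}}
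{\bigl(t_1u+(1-t_1)v+1-2t_2\bigr)^{a}}\,dt_1dt_2
\end{equation}
as a basis of $E$; the lowest functions are $f_1$ and $f_1+f_2$.

Let $\hat f=(\partial_u+\partial_v)f$. Integration by parts in $t_1$, and the Gauss
equation for the integral over $t_2$, give
\begin{equation}\label{eq:sys}
f'=\xi Rf+U'\hat f,\qquad \hat f'=\xi R\hat f-\omega\,(N\hat f+Mf).
\end{equation}
Here $U=\diag(u,v)$, $\omega=\diag(\omega_1,\omega_2)$, and
\begin{gather*}
\omega_1=\frac{u'}{u^2-1},\qquad\omega_2=\frac{v'}{v^2-1},\qquad
\xi=\frac{u'-v'}{u-v},\qquad R=\begin{pmatrix}B&r_1\\r_2&-B\end{pmatrix},\\
N=UR+RU+(2A+2)U-2K,\qquad M=(R+A+\hf)^2-\tfrac14\mu_2^2.
\end{gather*}
By irreducibility, the entries of $f$ and $\hat f$ form a basis of $V_p$. So $C$ is
transversal exactly when $u'v'\ne0$. In that case put $e=\omega_2/\omega_1$ and
\begin{gather*}
y_1=\frac\xi{\omega_1}-u=v+(1-e)\frac{v^2-1}{u-v},\qquad
y_2=\frac\xi{\omega_2}-v=u+\Bigl(\frac1e-1\Bigr)\frac{u^2-1}{u-v},\\
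g=\frac{y_1+y_2}2=\frac{\omega_1u'-\omega_2v'}{2\omega_1\omega_2(u-v)},\qquad
w=g\sqrt{\omega_1\omega_2},\\
\nu_1=\omega_1\bigl((A+B)u-K\bigr),\qquad\nu_2=\omega_2\bigl((A-B)v-K\bigr).
\end{gather*}
Define $\delta$, $\sigma$, $\zeta$ by
\begin{align*}
\delta&=2B\xi-\nu_1+\nu_2,\\
g\sigma&=2A(\xi u-u')-2K\xi-B\xi(y_1-y_2)-g(\nu_1+\nu_2),\\
2g\zeta&=(y_1-y_2)'+g\,e'/e.
\end{align*}
Note that $\delta$ and $\sigma$ are linear in $(A,B,K)$, and that $\zeta$ contains
no parameter.

Finally, let $\psi''=Q_1\psi$ and $\psi''=Q_2\psi$ be the normal forms of the
pull-backs, by $u$ and by $v$, of the Gauss equations with exponent differences
\[
\lambda^u_\pm=B+A\mp K\ \text{ at }u=\pm1,\qquad
\lambda^v_\pm=B-A\pm K\ \text{ at }v=\pm1,\qquad\mu_2\ \text{ at }\infty.
\]

\begin{lemma}\label{lem:matrices}
In the basis $f_i/\sqrt{\omega_i}$ we have
\begin{gather*}
\Gamma^0=\begin{pmatrix}\delta/2&r_1w\\r_2w&-\delta/2\end{pmatrix},\qquad
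S_{12}=r_1w(\sigma+\zeta),\qquad S_{21}=r_2w(\sigma-\zeta),\\
S_{11}-S_{22}=Q_1-Q_2+r_1r_2\,\omega_1\omega_2\,(y_1^2-y_2^2).
\end{gather*}
\end{lemma}
\proof
We compute in the basis $f_i$ and rescale at the end. Put $\Delta=\xi R-\Gamma$.
Eliminating $\hat f$ from \eqref{eq:sys} gives
\[
2\Gamma=\xi R+U''U'^{-1}+U'(\xi R-\omega N)U'^{-1},\qquad
S=\Delta'-[\Gamma,\Delta]+\Delta^2-U'\omega M.
\]
Hence $\Gamma_{12}=r_1g\omega_1$, $\Delta_{12}=r_1\omega_1(y_1+u-g)$ and
$\Delta_{ii}=\nu_i-\omega_i'/2\omega_i$. It follows that
\[
\frac{S_{12}}{r_1\omega_1}=(y_1-g)'-2Au'+2(y_1+u-g)(\nu_1-B\xi)
+g\Bigl(\nu_1-\nu_2+\frac{e'}{2e}\Bigr)=g(\sigma+\zeta),
\]
\[
S_{11}=Q_1+\Delta_{12}\Delta_{21}
-r_1r_2\bigl(\omega_1u'+\xi g(\omega_1-\omega_2)\bigr),
\]
because $Q_1=\Delta_{11}'+\Delta_{11}^2-\omega_1u'\bigl((A+B+\hf)^2-\frac14\mu_2^2\bigr)$.
The other entries follow from the symmetry $(u,v,B)\mapsto(v,u,-B)$. For
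$S_{11}-S_{22}$ we use $\xi(\omega_1-\omega_2)=\omega_1\omega_2(y_2+v-y_1-u)$.
\qed

For $J=\bigl(\begin{smallmatrix}j_0&j_1\\j_2&-j_0\end{smallmatrix}\bigr)\neq0$,
equations \eqref{eq:J} say that $S^0$ is a multiple of $J$ and that
\begin{equation}\label{eq:flat}
j_0'=w(r_1j_2-r_2j_1),\qquad j_1'=\delta j_1-2r_1wj_0,\qquad
j_2'=-\delta j_2+2r_2wj_0.
\end{equation}

\begin{lemma}\label{lem:degenerate}
Let $p$ be rational and in the standard chamber. If $C$ is split and $(p,C)$ is not
classical, then $u'v'\ne0$ and $g\ne0$.
\end{lemma}
\proof
Neither $f_i$ lies in a subconnection of rank at most 2, since the pair is not
classical. If $u'=0$, then $f_1$ spans the kernel of $E\to V_p/E$. It therefore lies
in one Hodge summand, a contradiction. Likewise $v'\ne0$. The splitting now gives an
involution $J$ with $j_1j_2\ne0$.

Suppose that $g=0$, so that $u=\cosh t$ and $v=\cosh(t+t_0)$. Lemma
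\ref{lem:matrices} still holds, read in terms of $g\sigma$ and $g\zeta$. By
\eqref{eq:flat}, $j_0$ and $j_1j_2$ are constant. Hence $(Q_1-Q_2)^2$ is a constant
multiple of $S_{12}S_{21}$.

Assume $v\ne-u$. At the points $u=\pm1$ the function $Q_2$ is regular, and
$S_{12}S_{21}$ has at most a simple pole. So $Q_1$ has no double pole there, which
means $|\lambda^u_\pm|=\hf$. Similarly $|\lambda^v_\pm|=\hf$. Then one of
$|A|,|B|,|K|$ equals $\hf$, which is impossible.

If $v=-u$, then $y_1=-1/u$. Comparing $S_{12}/S_{21}$ with $j_1/j_2$ gives
\[
\frac{2Ku-2B-1}{2Ku-2B+1}=\mathrm{const}\cdot u^{4B}(u-1)^{2K-2B}(u+1)^{-2K-2B}.
\]
The order at $u=0$ gives $B=0$, and the order at $u=1$ then gives $K=0$. This is
the classical case (i).
\qed

From now on we assume $u'v'g\ne0$. We study orders and residues at the points of the
complete curve, with a local parameter as the variable. The substitutions
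\begin{equation}\label{eq:sym}
(u,v,K)\mapsto(-u,-v,-K),\qquad(u,v,A,K)\mapsto(v,u,-A,-K)
\end{equation}
preserve $\delta$ and $w^2$, and preserve $(\sigma,\zeta)$ up to a common sign. They
permute the four lines $u=\pm1$, $v=\pm1$ transitively, together with their numbers
$\lambda$.

Suppose that $u-1$ and $v-1$ vanish at a point to orders $m<n$. There $e\to n/m$,
$y_1\to1$ and $g\to m/n$. Therefore $\res\zeta=0$ and
\begin{equation}\label{eq:corner}
2\res\delta=m\lambda^u_++(2m-n)\lambda^v_+,\qquad
2\res\sigma=m\lambda^u_++(2m-3n)\lambda^v_+.
\end{equation}

\begin{lemma}\label{lem:delta}
Let $(A,B,K)$ be any non-zero vector for which $\delta=0$ on $C$. Then
$\sigma\ne0$. If moreover $B=0$, then $\zeta\ne0$.
\end{lemma}
\proof
Let $B\ne0$. Take a zero of $u-v$, or a pole of $u$ if $u-v$ is constant. Let
$l\ge0$ be the order of $u-v$ there. Then $\res\delta$ equals $2Bl$ if
$u\ne\pm1,\infty$. It equals $2B(l+m)$ if $u$ has a pole of order $m$. It equals
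$B(2l-m)$ if $u\mp1$ and $v\mp1$ both vanish to order $m$. None of these is zero. So,
up to \eqref{eq:sym}, we are in the situation of \eqref{eq:corner}. The two residues
there cannot both vanish, since $\lambda^u_++\lambda^v_+=2B$.

Let $B=0$, so that $\nu_1=\nu_2\ne0$. If $A=0$, then $e=1$, $y_1=v$ and $y_2=u$.
This gives $\sigma=2\nu_1$ and $\zeta=(v-u)\omega_1$, which are non-zero.

If $A\ne0$, put $k=K/A$ and $Y=(1-k^2)/(u-k)$. Then
\[
e=\frac{u-k}{v-k},\qquad y_1=eY-k,\qquad y_2=Y-k,\qquad\sigma=2\nu_1.
\]
Suppose that $\zeta=0$. If $k=\pm1$, then both $e$ and $(u+k)/(v+k)$ are constant,
so $u=v$. Otherwise take a point with $u=k$. There $e\to0$, or else $v=k$. In the
latter case $\nu_1=\nu_2$ and $u\ne v$ give $e\to-1$. In both cases
\[
2g\zeta=\bigl((e-1)Y\bigr)'+\bigl(\hf(e+1)Y-k\bigr)e'/e
\]
has a pole, a contradiction.
\qed

The next lemma says that the splitting does not move along a pencil.

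\begin{lemma}\label{lem:constant}
Let a transversal curve $C$ be split on a pencil that meets the standard chamber.
Then there is a traceless matrix $J\ne0$, independent of $s$, that satisfies
\eqref{eq:J} for all $s$.
\end{lemma}
\proof
For rational $s$ in the chamber, the traceless flat endomorphisms form a space of
dimension 1 or 3, by Lemma \ref{lem:hodge}(b). Their poles have bounded order,
because the local exponents are bounded. By linear algebra, the traceless flat
endomorphisms over $\CC(C)(s)$ also form a space of dimension 1 or 3, and they
preserve $E$.

\emph{Dimension $3$.} Here $S$ is scalar, and the endomorphism algebra is
$M_2(\CC(s))$ by Tsen's theorem. Take a nilpotent element $\sum_{i\le d}J_is^i$ with
$J_d\ne0$, and write $\Gamma^0=\Gamma_0+s\Gamma_1$. The two highest coefficients give
\[
J_d^2=0,\quad\operatorname{tr}J_dJ_{d-1}=0,\quad[\Gamma_1,J_d]=0,\quad
J_d'=[\Gamma_0,J_d]+[\Gamma_1,J_{d-1}].
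\]
So $\Gamma_1$ and $[\Gamma_1,J_{d-1}]$ are multiples of $J_d$. Hence $J=\varphi J_d$
works for a suitable function $\varphi$.

\emph{Dimension $1$.} Move the origin of $s$ into the chamber, and write the
integrand of \eqref{eq:euler} as $\Phi z^s$. Here $z$ is a rational function (double
$\dot p$ if necessary). The twisted de Rham cohomology $V$ over $\CC(C)(s)$ is a
module over the differential operators on $\mathbf G_m\times C$. The coordinate $z$
acts by the shift $s\mapsto s+1$, and $-z\partial_z$ acts as $s$; see \cite{LS}.

A generator $J$ satisfies $J^2=c(s)$. Conjugation by $z$ multiplies $J$ by an
element of $\CC(s)$. So $c(s+1)/c(s)$ is a square, and therefore $c$ is a square.
Normalize $J^2=1$, and double $\dot p$ so that $J$ commutes with $z$. Its eigenspaces
$W_1,W_2$ are then submodules of $V$. As connections they are irreducible and not
isomorphic.

Shrink $C$. Let $Z\to C$ be a smooth projective equivariant model of the cyclic
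covers of the $(t_1,t_2)$-plane on which $\Phi$ is single-valued, chosen so that $z$
gives a morphism $\pi:Z\to\PP^1\times C$. Let $\mathcal M=\mathcal H^0\pi_+\omega_Z$.
Restriction of forms, followed by projection to the character of $\Phi$, gives a map
of modules
\[
\rho:\ H^0(\mathbf G_m\times C,\mathcal M)\to V.
\]
By (A4), $\mathcal M$ is semisimple. No simple summand embeds into both $W_1$ and
$W_2$. Let $\varepsilon$ be the projector onto the isotypic components whose simple
summands embed into $W_1$. Then $\rho\,\varepsilon=\hf(1+J)\,\rho$. By (A4),
$\varepsilon$ preserves $\pi_*\omega_Z$. It commutes with the covering group. Hence it
acts $\CC(C)$-linearly on the holomorphic 2-forms on the generic fibre that have the
character of $\Phi$.

The holomorphic forms are the square integrable ones. In the standard chamber, the
numbers $r_1$, $r_2$, $b_2$, $c_2-b_2$, $a$, $a-\mu_i$ and $a-\mu_1-\mu_2$ lie in
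$(0,1)$. So the square integrable forms are spanned by the two integrands in
\eqref{eq:euler}. Thus $J$ acts on $f_1,f_2$ by a matrix over $\CC(C)$.
\qed

\begin{lemma}\label{lem:centre}
In Lemma $\ref{lem:constant}$, assume also $g\ne0$. Then $r_1$ and $r_2$ are not
constant. The origin of $s$ can be chosen so that $A,B,K$ are proportional to $s$,
and each $\mu_i$ is either constant or proportional to $s$. At the zero $s_1$ of
$r_1$ we have
\begin{equation}\label{eq:s1}
\sigma=\zeta,\qquad Q_1=Q_2.
\end{equation}
\end{lemma}
\proof
Since $w\ne0$, equations \eqref{eq:flat} give $j_1j_2\ne0$. Their derivatives in $s$
give $\dot r_1j_2=\dot r_2j_1$ and $\dot\delta j_1=2\dot r_1wj_0$. Since $S^0$ is a
multiple of $J$, we have
\begin{equation}\label{eq:ratio}
r_1(\sigma+\zeta)j_2=r_2(\sigma-\zeta)j_1.
\end{equation}

Suppose that one $r_i$ is constant. Then both are, so $\dot B=0$ and $\dot\delta=0$.
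Equation \eqref{eq:ratio} gives $\dot\sigma\zeta=0$. Lemma \ref{lem:delta}, applied to
$(\dot A,0,\dot K)$, shows that only $\mu_2$ varies. Then $S_{12}$ is independent of
$s$, and hence so is $S^0$. But the coefficient of $\mu_2^2$ in $Q_1-Q_2$ is
$\frac14(\omega_1u'-\omega_2v')\ne0$. This is a contradiction.

Choose the origin so that $r_1=\dot r_1(s-s_1)$ and $r_2=\dot r_2(s+s_1)$. The ratio
$j_1/j_2$ is constant, so \eqref{eq:flat} and \eqref{eq:ratio} give
\[
\delta=2s\,\dot r_1wj_0/j_1,\qquad s_1\sigma=s\zeta.
\]
Thus $\delta=0$ at $s=0$. If $s_1\ne0$, then also $\sigma=0$ there. If $s_1=0$, then
$\zeta=0$, and $B=0$ at $s=0$. In both cases Lemma \ref{lem:delta} gives $A=B=K=0$
at $s=0$.

Now $r_1r_2=\frac14\mu_1^2-B^2$ and $S_{12}$ are even functions of $s$. Hence $S^0$
is even, and by Lemma \ref{lem:matrices} so are $\mu_1^2$ and $\mu_2^2$. Finally,
$S^0$ vanishes at $s_1$ together with $S_{12}$. This proves \eqref{eq:s1}.
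\qed

\begin{theorem}\label{th:f2}
If $C$ is split on an even pencil of $F_2$ systems, then {\rm(i)}, {\rm(ii)} or
{\rm(iii)} holds on the whole pencil.
\end{theorem}
\proof
By (A5), some conjugate pencil meets a chamber with $h=2$. We may assume that it is
the standard chamber. We may also assume that the pair is classical only for isolated
$s$. Then Lemmas \ref{lem:degenerate} and \ref{lem:centre} apply to every chamber
with $h=2$ on the pencil.

\medskip\noindent\emph{Case 1: $\mu_1$ is proportional to $s$.}
Then $s_1=0$ and $\zeta=0$.

Suppose first that $\mu_2(0)=0$. Then $Q_1=Q_2$ equates two pull-backs of Legendre's
equation. So $u=\Lambda(\tau)$ and $v=\Lambda(\gamma\tau)$, where $\Lambda$ is a
Hauptmodul for the modular group $\Gamma(2)$ and $\gamma\notin\Gamma(2)$. As $C$ is
algebraic, $\gamma$ commensurates $\Gamma(2)$. Thus
$\gamma=\gamma_1\diag(1,D)\gamma_2$, with $\gamma_i\in SL_2(\ZZ)$ and an integer
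$D\ge1$.

The traces in $\Gamma(2)\gamma$ are the numbers $m_{11}+Dm_{22}$, where $(m_{ij})$
runs over a coset of $\Gamma(2)$ in $SL_2(\ZZ)$. Taking $m_{22}\in\{0,1\}$, we get a
full residue class modulo 4. So $\Gamma(2)\gamma$ contains an elliptic element if
$D\ge2$. The five non-trivial cosets with $D=1$ also contain one. At its fixed point
we have $u=v\ne\pm1,\infty$ and $e\ne0,1,\infty$. There $(y_1-y_2)'$ has a double
pole, while $ge'/e$ has at most a simple pole. This contradicts $\zeta=0$.

So $\mu_2$ is a non-zero constant. The pencil must leave \eqref{eq:oct} through an
edge with $\alpha=0$. It enters the octahedron centred at
$(\alpha,\mu_1,\mu_2)=(0,1,\pm1)$. The inequality $|k_1-1|<\mu_1$ persists, and it
now says that the index 1 is inner. Hence the index 2 is outer. After interchanging
the indices we are in Case 2.

\medskip\noindent\emph{Case 2: $\mu_1$ is constant, $0<\mu_1<1$.}
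We work at $s=s_1$, where $B=-\mu_1/2$. Here $j_2=-j_1$. So \eqref{eq:flat} gives
$j_1'=\delta j_1$ and $\delta^2=\mu_1^2w^2(1+c\,j_1^{-2})$, with $c$ constant. At any
point of the curve, this implies
\begin{equation}\label{eq:rule}
\begin{array}{l}
\text{if }\res\delta<0,\text{ then $w$ has a simple pole and }
 \mu_1\res w=\pm\res\delta;\\
\text{if }\ord w>-1,\text{ then }\res\delta\in\{0,\ \ord w+1\}.
\end{array}
\end{equation}

Consider a point where $u-1$ vanishes to order $m$, and suppose that
$\lambda=\lambda^u_+\ne0$. Let $n$ be the ramification index of $v$ at this point.
Since $Q_1=Q_2$, the number $m|\lambda|/n$ is the absolute value of the exponent
difference at $v$; it is 1 if $v\ne\pm1,\infty$. There are four possibilities.

(a) \emph{If $v\ne\pm1,\infty$, then $\lambda=-1$.} We have
$\res\delta=-m\lambda/2=\pm n/2$. If $n<m$, then $\ord w+1\ge\min(m,2n)-n/2>n/2$,
contrary to \eqref{eq:rule}. If $n\ge m$, then $y_1\to-1$, $\ord e=n$ and
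$\ord g=m-n$. So $2\res\zeta=3n-2m$ and $2\res\sigma=-m\lambda$. Hence $n=m$ and
$\lambda=-1$.

(b) \emph{If $v=1$, then $m=n$ and $\lambda^u_+=\lambda^v_+=B$.} If $m<n$, then
\eqref{eq:corner} gives $m|\lambda^u_+|=(3n-2m)|\lambda^v_+|>n|\lambda^v_+|$, which is
impossible. By symmetry $m=n$. Now use $\lambda^u_++\lambda^v_+=2B\neq0$.

(c) \emph{If $v=\infty$ and $A=0$, then $\lambda>0$ and $\mu_1=|\mu_2|=\hf$.} Here
$y_2\to1$, $g\to-n/m$ and $\ord e=n$. Hence
\[
\res\zeta=\ord w+1=\tfrac n2,\qquad\res\sigma=\tfrac32m\lambda+nB,\qquad
\res\delta=-\hf m\lambda-nB.
\]
From $\sigma=\zeta$ we get $3m\lambda=n(1+\mu_1)$, so $\res\delta=n(2\mu_1-1)/6$.
This is less than $n/2$, so it vanishes by \eqref{eq:rule}.

(d) \emph{If $v=-1$ and $A=0$, then $\lambda=-1$.} Here $\lambda^v_-=\lambda$, so
$m=n$ and $e\to-1$. Write $u=1+\epsilon_1$ and $v=-1+\epsilon_2$. Up to higher order
terms, $y_1=-1-\epsilon_2$ and $y_2=1-\epsilon_1$. By \eqref{eq:rule},
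$-m\lambda=\res\delta=\ord g\ge m$. If $\ord g>m$, the leading terms of $g\zeta$ and
$g\sigma$ are $\epsilon_1'$ and $2\lambda\epsilon_1'$. These cannot agree, as
$\lambda<0$.

By \eqref{eq:sym}, the same statements hold on the other three lines.

\medskip\noindent\emph{Case 2a: $A$ is not identically zero.}
The pencil leaves \eqref{eq:oct} through an edge, so $\mu_2=0$ identically. Then the
index 2 is inner, and hence the index 1 is outer, in every chamber on the pencil.
Scale $s$ so that $\alpha=s$.

By Lemma \ref{lem:centre}, the interval $|s|<1-\mu_1$ meets only the standard
chamber. The next octahedron is centred at $(1,1,0)$. The index 1 is outer there if
$|k_1-k|<1-\mu_1$ for an even $k$. So $|k_1-1|=\mu_1$ at $s=1-\mu_1$, and $k=1\pm1$.
Lemma \ref{lem:centre}, applied to the new chamber, says that $k_1=k$ and
$k_2\in2\ZZ$ at $s=1$. Therefore $k_1-1=\pm s$ and $\mu_1=\hf$. Since $|k_2|\le1$ at
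$s=\hf$, we also get $k_2\in\{0,\pm2s\}$.

By \eqref{eq:sym} we may assume that $A=B=-\frac14$ and $K\in\{0,\hf\}$ at $s_1$. Then
\[
(\lambda^u_+,\lambda^u_-,\lambda^v_+,\lambda^v_-)=(-\hf,-\hf,0,0)\quad\text{or}\quad
(-1,0,\hf,-\hf),
\]
and the exponent difference at infinity is 0. In the first case, a point with $u=1$
contradicts (a) or the matching of exponents. In the second case, a point with $v=1$
contradicts (a), (b) or the matching of exponents. So this case does not occur.

\medskip\noindent\emph{Case 2b: $A=0$ identically.}
Now $\lambda^u_\pm=\lambda^v_\mp=B\mp K$.

If $K=0$, all points on the four lines are of type (b). Then $(u-1)/(u+1)$ and
$(v-1)/(v+1)$ have the same divisor, so $e=1$. This gives $\zeta=(v-u)\omega_1$ and
$\sigma=-B\zeta$, contrary to \eqref{eq:s1}.

So $K\ne0$, and type (b) does not occur. The smaller of $B\mp K$ is negative, so it
equals $-1$ by (a), (c), (d). The larger one is then $1-\mu_1>0$. All points on its
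two lines are therefore of type (c), and $\mu_1=|\mu_2|=\hf$. We may assume
$K=-\frac34$.

The quotients of solutions of the two Gauss equations are now $\sqrt{1-u}$ and
$\sqrt{1+v}$. They are related by a M\"obius map, and each is infinite where the
other vanishes. Hence $(1-u)(1+v)=c$, with $c$ constant. If $c\ne1$, then $u-v$ has a
simple zero with $u\ne\pm1,\infty$. There $\res\delta=-\mu_1$ and
$(\res w)^2=(u'+v')^2/4u'v'\ne1$, contrary to \eqref{eq:rule}. So $c=1$, which is the
curve $4x=(2-y)^2$.

Finally, $\mu_2$ is not constant, because $\mu_1+|\mu_2|<1$ in the chamber. Up to
the sign of $\mu_2$, the pencil is
\begin{equation}\label{eq:pencil}
A=0,\qquad K=3B,\qquad\mu_1=\hf,\qquad\mu_2=2B.
\end{equation}
This is case (iii), with $\beta=B+\frac34$.
\qed

\section{An identity with Appell's $F_3$ function}\label{sec:f3}

\begin{theorem}\label{th:new}
The curve in {\rm(iii)} is split, and identity \eqref{eq:new} holds.
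\end{theorem}
\proof
In \eqref{eq:pencil} put $B=\frac14-\frac b2$. Parametrize the curve by
\[
x=\frac{(1-2t^2)^2}{4t^4},\qquad y=\frac1{t^2},\qquad
u=1-\frac1{2t^2},\qquad v=2t^2-1.
\]
Then $y_1-y_2=-4$, $g=(1+2t^2)/(1-2t^2)$ and $\sigma=-4B\zeta$. Let $\varphi$ be any
solution of the Gauss equation for ${}_2\mathrm F_1(b,\hf;2b)$. Direct substitution
into \eqref{eq:sys}, with $\hat f$ defined by the first equation, shows that
\[
f=\frac{t^{b-1/2}}{\sqrt{1-2t^2}}\;\varphi\bigl(4\tau(1-\tau)\bigr)
\binom{2\tau(1-\tau)}{1-2\tau},\qquad\tau=\pm t,
\]
is a solution. The two signs give two complementary subsystems of rank 2.

The function $f_2$ belongs to the $F_2$ system with parameters
$(1-\frac b2;\frac{1-b}2,b;\frac32,\frac32-b)$. By \eqref{eq:f2f3}, one of its
solutions is $t^{b-1/2}(1-2t^2)^{b-1/2}$ times the left-hand side of \eqref{eq:new}.
For generic $b$, the exponents at $t=0$ allow only the holomorphic $\varphi$ in its
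expansion. Evenness in $t$ and the value at $t=0$ determine the two coefficients.
Other values of $b$ follow by continuity.
\qed

\section{Specializations of Appell's $F_4$ function}\label{sec:f4}

Put $x=X_1^2/X_3^2$ and $y=X_2^2/X_3^2$. Up to power factors, the contiguous
functions are
\[
[\lambda;\mu]=\int t^{\lambda}\prod_{i=1}^3t_i^{-\mu_i}
\exp\Bigl(\frac t2\sum_{i=1}^3X_i(t_i+t_i^{-1})\Bigr)\frac{dt}t\prod_{i=1}^3\frac{dt_i}{t_i}.
\]
For $f=[\lambda;\mu]$, let $f^{\pm i}$ be obtained by adding 1 to $\lambda$ and
$\pm1$ to $\mu_i$. Then
\begin{equation}\label{eq:rec}
\partial_if=f^{\pm i}\pm\frac{\mu_i}{X_i}f,\qquad\sum X_i\partial_if=-\lambda f.
\end{equation}
Systems with some $\mu_i\equiv\hf$ reduce to $F_2$ by \eqref{eq:f2f4}, or belong to
(v). Few even pencils remain.

\begin{lemma}\label{lem:f4}
Consider an even pencil on which no $\mu_i$ is constantly $\equiv\hf$. Up to
symmetries, conjugation, translations and the choice of $s$, the vector
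$(\lambda;\mu)$ is $(\hf;s,s+\frac13,s-\frac13)$ or a permutation of
$(2s+\hf,s+\hf,s,\frac13)$.
\end{lemma}
\proof
Write $(x_0,\dots,x_3)=(\lambda,\mu)$ and
\[
\Pi_\pm=\prod_{\epsilon_1\epsilon_2\epsilon_3=\pm1}
\sin\tfrac\pi2(x_0+\epsilon_1x_1+\epsilon_2x_2+\epsilon_3x_3).
\]
We claim that $\Pi_\pm<0$ when $h$ is even. Assume $0<\mu_i<1$, and that
$[\lambda;\mu]$ is a lowest function. Put $\theta_n=\sum|\mu_i-n_i|$ for the vertices
$n\in\{0,1\}^3$ of the cube. For $h$ of the even vertices $\theta_n$ lies in
$(\lambda-2,\lambda)$, and for the other even vertices it lies in
$(\lambda,\lambda+2)$. As $h\ge2$, every odd vertex is adjacent to one of the former,
so its $\theta_n$ lies in $(\lambda-1,\lambda+1)$. Hence both products
\[
\prod_{\rm even}\sin\tfrac\pi2(\lambda-\theta_n)=-\Pi_-,\qquad
\prod_{\rm odd}\sin\tfrac\pi2(\lambda+1-\theta_n)=-\Pi_+
\]
are positive, as claimed. This condition is invariant under permutations and sign
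changes of all four $x_i$. So we may assume $\dot x_0\ge\dots\ge\dot x_3\ge0$.

The zeros in $s$ of the four factors of $\Pi_+$ form arithmetic progressions, and
each zero occurs an even number of times. Either the progressions coincide in pairs,
or the densest one is covered by subprogressions of indices $(2,2)$, $(3,3,3)$ or
$(2,4,4)$. In the latter case no further zeros could cancel. So the absolute slopes
of the four factors are proportional to
\[
(l,l,l',l'),\qquad(2,1,1,0),\qquad(3,1,1,1)\qquad\text{or}\qquad(4,2,1,1).
\]
The same holds for $\Pi_-$. If $l_1,\dots,l_4$ are the slopes for $\Pi_+$, then
$\dot x$ and the slopes for $\Pi_-$ are the two quadruples
$\hf|l_1\pm l_2\pm l_3\pm l_4|$. This leaves four cases for $\dot x$.

If $\dot x_2=\dot x_3=0$, the progressions coincide in pairs. So $x_i\pm x_j\in\ZZ$
for some $i\neq j$. If both are integers, then $\Pi_+\ge0$. So both are $\equiv\hf$,
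which is excluded.

In the other three cases only $x_3$ is constant. It is not an integer, since
otherwise
\[
4(\Pi_++\Pi_-)=\sum\cos2\pi x_i-4\prod\cos\pi x_i
\]
would have non-negative mean on the pencil. The coverings for $\Pi_+$ and $\Pi_-$ give
the following relations.
\begin{itemize}
\item If $\dot x=(3,3,2,0)$, then $x_0+x_1-3x_2\pm x_3$ are both even integers. So
 $x_3\in\ZZ$, which is impossible.
\item If $\dot x=(2,2,2,0)$, then $2x_3\in\ZZ$, and $x_i-x_j\equiv\pm\frac13$ for
 $i<j\le2$.
\item If $\dot x=(2,1,1,0)$, then $x_1-x_2\equiv\hf$, and $x_1+x_2-x_0\pm3x_3$ are
 both odd integers.
\end{itemize}
The last two cases are the stated pencils.
\qed

Each of these pencils meets two chambers with $h=2$ whose planes $E$ and $\tilde E$
are in a simple relative position. We continue both planes along the whole pencil.

\emph{Type I: all pencils of Lemma $\ref{lem:f4}$ except that with
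$\lambda=2s+\hf$.} Up to symmetries and conjugation, the pencil passes through
$(\eta;\frac16,\frac16,\eta)$ with $\eta=\frac13$ or $\hf$. Put $F=[\lambda;\mu]$. On
the two sides of this point, the planes are $\langle F^{-3},F^{-1}\rangle$ and
$\langle F^{-3},F^{-2}\rangle$. So
\begin{equation}\label{eq:typeI}
E\cap\tilde E=\langle f\rangle\ \text{ with }f=F^{-3},\qquad
E+\tilde E=\langle F,\partial_xF,\partial_yF\rangle.
\end{equation}

\emph{Type II: the pencil $(2s+\hf;s+\hf,s,\frac13)$.} Near $s=\hf$, the plane $E$ is
spanned by
\[
f=[2s+\hf;\,s-\hf,\,s,\,-\tfrac23],\qquad\bar f=[2s+\hf;\,s-\hf,\,s-1,\,\tfrac13].
\]
Near $s=0$, the plane is $\tilde E=\langle f^{+1},f^{+3}\rangle$. Note that
$\bar f^{+2}=f^{+3}$ and $\bar f^{-3}=f^{-2}$. Near $s=\frac14$, the functions
$f^{+1},f^{+3},f^{-2},\bar f^{+1}$ are lowest, so they form a basis. With
\eqref{eq:rec}, this gives $V=E\oplus\tilde E$ for generic $s$. Setting $X_2=1$, we
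also get from \eqref{eq:rec}
\begin{equation}\label{eq:typeII}
\begin{aligned}
f'&\in\bigl((s-\hf)X_1'/X_1-\tfrac23X_3'/X_3\bigr)f+\tilde E,\\
\bar f'&\in\bigl((\tfrac56-3s)X_1'/X_1-\tfrac13X_3'/X_3\bigr)\bar f
 +\langle f\rangle+\tilde E.
\end{aligned}
\end{equation}

\begin{theorem}\label{th:f4}
No curve is split on a pencil of Lemma $\ref{lem:f4}$.
\end{theorem}
\proof
Suppose that $C$ is split on such a pencil. Condition (iv) says $\lambda\in\ZZ$, and
it fails for generic $s$. So no contiguous function lies in a subconnection of rank
at most 2. In particular, neither plane is flat along $C$.

Decompose the monodromy over the algebraic closure of $\CC(e^{2\pi is})$. Its type is
the same as for almost all rational $s$, so it has an irreducible summand of rank 2.
Let $J$ be $1$ on this summand and $-1$ on a complement. Either $J$ is central, or
there are two isomorphic summands, both with Hodge numbers $(1,1)$. So, by (A3), $J$
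preserves each plane for the rational $s$ in its chamber. By analytic continuation it
preserves both planes for generic $s$.

In type I, $f$ is then an eigenvector of $J$, a contradiction.

In type II, project the connection to $E$ along $\tilde E$. The result commutes with
$J$, and it is triangular by \eqref{eq:typeII}. As $f$ is not an eigenvector, $f$ and
$Jf$ span two isomorphic flat lines. So the two diagonal characters agree, and
$X_1^{4s-4/3}X_3^{-1/3}$ is single-valued on a fixed cover for generic $s$. Hence
$X_1$ is constant, and $C$ is a line $y=kx$.

On the line $y=x$, formula \eqref{eq:burch} identifies the system with the equation for
\[
\hpg43{2s+\frac23,\ 2s+\frac13,\ s+\frac54,\ s+\frac34}
{s+\frac32,\ s+1,\ 2s+\frac32}{4x}.
\]
For generic $s$ this equation is irreducible and not Kummer induced. So the
conjugates of its reflection generate an irreducible group \cite[Theorem 5.3]{BH}.
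The reflection has infinite order, since its exponent is $1-2s$. The equation
therefore stays irreducible on every cover. The other lines $y=kx$ form an
equisingular family, so their monodromy groups contain that of $y=x$. Thus $C$ is
not split.
\qed

\section{Proof of the main theorem}\label{sec:proof}

The listed curves are split by \cite[Theorems 2.2 and 4.1]{Vid}, Theorem
\ref{th:new} and formula \eqref{eq:dihedral}. We prove the converse for $F_2$ first,
and then for $F_4$.

We regard classes as points $q=\exp(2\pi ip)$ of a torus. For a fixed curve and a
fixed cover, the non-resonant $q$ that give a subquotient of rank 2 form a Zariski
closed set defined over $\QQ$, by (A1).

\medskip\noindent{\bf Rational parameters.}
Suppose that infinitely many rational classes $p_n$ have unlisted split curves $C_n$.
For $F_4$ we may assume that no $\mu_i$ is $\equiv\hf$. Indeed, if exactly one is,
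then \eqref{eq:f2f4} leads to a non-resonant $F_2$ system with $c_i=2b_i$. Under this
transformation the line (i) goes into the singular locus, (ii) becomes (iv), and
(iii) concerns only finitely many classes.

Let $T$ be a minimal torsion coset that contains infinitely many $p_n$, and discard
the other $p_n$. A character that is not constant on $T$ takes at $p_n$ a root of
unity whose order tends to infinity. By Weyl's criterion, the conjugates of $p_n$
become dense in the compact part of $T$, and of each conjugate of $T$. By Lemma
\ref{lem:hodge}(a), all pencils in $T$ are therefore even. For $F_4$, it follows that
$T$ is a pencil of Lemma \ref{lem:f4}.

It suffices to show that some $C_n$ is split on all of $T$. Theorem \ref{th:f2} or
\ref{th:f4}, applied to a pencil through $p_n$, then gives a contradiction.

\emph{Step 1.} Suppose that infinitely many $C_n$ satisfy one non-trivial algebraic
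differential equation of first order. By (A6) their degrees are bounded, so they have
finitely many topological types. By Jordan's theorem on finite linear groups, the
covers can be chosen of bounded degree. So a single subgroup of the fundamental group
serves for infinitely many $n$. These $p_n$ are Zariski dense in $T$, and we are done.

\emph{Step 2.} After conjugation, $T$ meets a chamber with $h=2$. For $F_4$ we use
both chambers from Section \ref{sec:f4}. By \eqref{eq:sys} and \eqref{eq:rec}, the
curves that are not transversal are lines, so Step 1 covers them.

For transversal $C_n$, Lemma \ref{lem:hodge}(b) shows that $S^0$ is a multiple of a
flat involution at each conjugate of $p_n$ in the chamber. So $S^0$ and
$(S^0)'-[\Gamma,S^0]$ are proportional at these points. This is a polynomial
condition on $p$, of degree bounded independently of $n$. For large $n$, it therefore
holds on the whole affine subspace that covers $T$. If $S^0$ is not identically zero
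there, its eigenlines give a splitting for generic $p$, on a cover of degree at most
2. Then $C_n$ is split on all of $T$.

\emph{Step 3.} Suppose that $S^0$ vanishes identically. For $F_2$, fix a pencil in
$T$ that meets the chamber. If $(\dot A,\dot B,\dot K)\ne0$, then $g\dot\sigma=0$ is
a first order equation. It is non-trivial, because $\sigma\to2B\xi-\nu_1$ as $v'\to0$.
Otherwise, the coefficient of $s^2$ in $S_{11}-S_{22}$ gives the equation
$g\,\bigl(\dot\mu_2^2(u-v)+\dot\mu_1^2(y_1-y_2)\bigr)=0$. In both cases Step 1 applies.

For $F_4$, we may assume that $S^0$ vanishes for both planes. By \eqref{eq:wil},
$V|_{C_n}=H\otimes G$ with connections $H$, $G$ of rank 2, and $E=L\otimes G$ for a
line $L\subset H$. There is a similar decomposition for $\tilde E$. Work at a
conjugate of $p_n$ in the chamber of $E$. By Lemma \ref{lem:hodge}(b), the derived
group of the connected monodromy group is $SL_2$, acting by two copies of the standard
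representation. This group and its commutant determine the two tensor factors. So $E$
and $\tilde E$ are lines on the same flat quadric.

In type I these lines meet, so they span the tangent plane at $f$. Hence
$f'\in E+\tilde E$. By \eqref{eq:typeI} this is a first order equation. It is
non-trivial, because the second fundamental form of the $F_4$ system is
non-degenerate. So Step 1 applies.

In type II the lines are disjoint, so $\tilde E=\tilde L\otimes G$. Write
$f=l\otimes\gamma$. The first relation in \eqref{eq:typeII} shows that $\gamma$ spans
a flat line. So $f$ lies in the subconnection $H\otimes\gamma$, and the pair is
classical, a contradiction.

\medskip\noindent{\bf Other parameters.}
Let $C$ be split for a non-rational $p$. Let $T$ be an irreducible component, through
$\exp(2\pi ip)$, of the closed set attached to $C$ and its cover. This set depends
only on the topological type. To study it, we may therefore take the curve and the
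cover to be defined over $\overline\QQ$.

Bounding the degrees of the subconnections shows that the preimage of this set in the
$p$-space is a countable union of constructible sets over $\overline\QQ$. By Baire's
theorem, one of them contains an open piece of the preimage of $T$. By (A7), the
closure of $T$ is a torsion coset. It has positive dimension, because $p$ is not
rational.

By the rational case, all but finitely many torsion points of $T$ form a listed pair
with the original curve $C$. For fixed $C$ this is a Zariski closed condition on $q$.
So it holds at $p$ as well.
\qed

\section{Appendix}

We state here the results quoted above.

\begin{enumerate}
\item[(A1)] For non-resonant $p$, the system is irreducible and depends only on the
class of $p$. Its solutions are the Euler integrals over twisted cycles \cite{GKZ}. So
the monodromy is algebraic over $\QQ$ in $\exp(2\pi ip)$, and conjugate parameters give
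Galois conjugate local systems.

\item[(A2)] For a non-degenerate hypersurface in a torus with Newton polytope $P$, the
primitive cohomology is spanned by the monomials in the dilates $kP$. The Hodge
filtration is the filtration by $k$, and its graded pieces are those of the Jacobian
ring \cite{Bat}.

We apply this to $1-\sum z_mt^m$, on the cyclic cover of the torus defined by a
rational $p$. For $F_4$, the exponents $m$ are the six shifts in \eqref{eq:rec}. For
$F_2$, they are the seven shifts that raise $a$, raise $b_i$, lower $c_i$, or raise
all of $a,b_i,c_i$. They span the cones \eqref{eq:cone}. The eigenspace of the class
of $p$ is $V_p$, and it is pure because it is irreducible. The Jacobian ideal contains
nothing of the least degree. So the lowest functions are a basis of the smallest Hodge
step, at every non-singular point. They correspond to the apex points \cite{Beu} of
least degree.

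\item[(A3)] A polarized complex variation of Hodge structure on a smooth algebraic
variety is a sum $\bigoplus W_i\otimes M_i$. Here the $W_i$ are variations whose local
systems are irreducible and pairwise non-isomorphic, and the $M_i$ are constant Hodge
structures \cite[Proposition 1.13]{Del}.

\item[(A4)] For a projective morphism $\pi$ of smooth varieties with source $Z$, the
$\mathcal D$-module $\mathcal H^0\pi_+\omega_Z$ underlies a polarizable Hodge module
whose lowest Hodge piece is $\pi_*\omega_Z$ \cite{Sa1,Sa2}. In particular it is
semisimple, and its isotypic projectors preserve the Hodge filtration.

\item[(A5)] If $h=4$ at all conjugates of $p$, then the monodromy is finite
\cite{Beu}. Only finitely many classes of $F_2$ systems have finite irreducible
monodromy \cite{Kato,Bod}.

\item[(A6)] A foliation on a projective surface has either finitely many algebraic
leaves or a rational first integral \cite{Jou}. Hence the algebraic solutions of a
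first order algebraic differential equation have bounded degree.

\item[(A7)] Let $Y\subset\CC^r$ and $T\subset(\CC^*)^r$ be irreducible closed
subvarieties over $\overline\QQ$ of the same dimension. If $\exp(2\pi iY)\subset T$,
then $T$ is a torsion coset \cite{BW}; compare \cite{Sim}.
\end{enumerate}

The symmetries of the $F_2$ system are generated by the interchange of the two
variables and by passing to the solutions
\[
x^{1-c_1}\app2{a+1-c_1;\,b_1+1-c_1,b_2}{2-c_1,c_2}{x,y},
\]
\[
(1-x)^{-a}\app2{a;\,c_1-b_1,b_2}{c_1,c_2}{\frac x{x-1},\frac y{1-x}}.
\]
Another solution of the $F_2$ system is
\begin{equation}\label{eq:f2f3}
x^{-b_1}y^{-b_2}\app3{1+b_1-c_1,1+b_2-c_2;\,b_1,b_2}{1+b_1+b_2-a}{\frac1x,\frac1y}.
\end{equation}
The symmetries of the $F_4$ system permute the pairs $(X_i,\mu_i)$ and change the
signs of the $\mu_i$. We also use three classical formulas (see \cite{SK,Vid}; the
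last one follows from the binomial series):
\begin{gather}\label{eq:f2f4}
\app4{\frac a2;\frac{a+1}2}{b_1+\frac12,b_2+\frac12}{x^2,y^2}
=z^{-a}\app2{a;b_1,b_2}{2b_1,2b_2}{\frac{2x}z,\frac{2y}z},\quad z=1+x+y,\\
\label{eq:burch}
\app4{a;b}{c_1,c_2}{x,x}=
\hpg43{a,\,b,\,\frac{c_1+c_2}2,\,\frac{c_1+c_2-1}2}{c_1,\,c_2,\,c_1+c_2-1}{4x},\\
\label{eq:dihedral}
\app4{a;a+\frac12}{c,\frac12}{x,y^2}=
\frac12\sum_\pm(1\pm y)^{-2a}\,\hpg21{a,\,a+\frac12}{c}{\frac x{(1\pm y)^2}}.
\end{gather}

\end{document}
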